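\documentclass[envcountsame,runningheads]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\cball}{\overline{B}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\person}[1]{\textsc{#1}}
\newtheorem{fact}[theorem]{Fact}

\begin{document}
\title{When Are Computable Open Real Functions Effectively Open?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
An open function $f$ is \emph{effectively open} if any enumeration of an open set $U$ by rational balls can be converted into one of $f[U]$. Ziegler established this for several classes of computable open functions and asked whether it can ever fail.

We answer this question for all dimensions and all orders of smoothness. A computable open $f:\IR^n\to\IR^m$ which is not effectively open exists iff $n,m\geq2$. It can be chosen $C^1$, or $C^\infty$, iff $n\geq m\geq2$, and real analytic iff $n>m\geq2$. The proof includes a construction of continuous open functions from the plane to every $\IR^m$.

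On the positive side, a single algorithm computes $f[U]$ from $f$ and $U$ for all open functions with totally disconnected fibres, all functions with everywhere surjective derivative, and all open holomorphic functions of several variables. It needs neither a derivative nor a radius of injectivity.
\end{abstract}

\section{Introduction}
In Recursive Analysis, an open set is presented by a list of open rational balls whose union it is; it is \emph{r.e.\ open} if some such list is computable. For a computable function, pre-images of open sets can be computed. Images need not even be open. When they are, it is natural to ask for an algorithm that finds them.

\begin{definition}[\cite{Ziegler}]
Let $X\subseteq\IR^n$ be r.e.\ open. An open function $f:X\to\IR^m$ is \textsf{effectively open} if some Turing Machine converts every list presenting an open $U\subseteq X$ into a list presenting $f[U]$.
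\end{definition}

\person{Hertling} \cite{Hertling} proved that non-constant computable holomorphic functions of one variable have this property. The main theorem of \person{Ziegler} \cite[Section~4]{Ziegler} treats real functions:

\begin{fact}\label{facZiegler}
Let $X\subseteq\IR^n$ be r.e.\ open. A computable $f:X\to\IR^m$ is effectively open in each of the following cases.
\begin{enumerate}
\item[a)] $f$ is open and $m=1$; more generally, $f$ is open and sends balls to convex sets.
\item[b)] $f$ is $C^1$, and $f'$ is computable and of rank $m$ everywhere.
\item[c)] $n=m$, and from $x$ one can compute a ball around $x$ on which $f$ is injective.
\end{enumerate}
\end{fact}

He asked whether \emph{every} computable open function is effectively open, and observed that a counterexample would need $n,m\geq2$ \cite[Section~6]{Ziegler}. Our main result determines exactly when computability and openness suffice. As usual, $C^0$ means continuous and $C^\omega$ real analytic.

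\begin{theorem}\label{thMain}
Let $n,m\geq1$ and $r\in\{0,1,2,\ldots,\infty,\omega\}$. A computable open $C^r$ function from an r.e.\ open $X\subseteq\IR^n$ to $\IR^m$ which is not effectively open exists if and only if
\begin{enumerate}
\item[a)] $n\geq2$ and $m\geq2$, \quad in case $r=0$;
\item[b)] $n\geq m\geq2$, \quad in case $1\leq r\leq\infty$;
\item[c)] $n>m\geq2$, \quad in case $r=\omega$.
\end{enumerate}
The counterexamples can be chosen with $X=\IR^n$ and, in b) and c), with all partial derivatives computable. For each of them, an oracle computes $U\mapsto f[U]$ iff it decides the Halting problem. The Halting problem is a sufficient oracle for every computable open function.
\end{theorem}

Section~\ref{secClassical} recalls two classical topological notions. Section~\ref{secUniform} turns them into an algorithm which removes the additional effectivity hypotheses from Fact~\ref{facZiegler}b) and c) and gives the positive part of Theorem~\ref{thMain}. Section~\ref{secCounter} presents a smooth and an analytic counterexample. The range $2\leq n<m$ requires open functions which raise dimension; they are built in Section~\ref{secPlane}, where the proof of Theorem~\ref{thMain} is completed. Section~\ref{secTame} extends Ziegler's theorem on semi-algebraic functions, and Section~\ref{secConverse} settles his converse question, again in all dimensions.

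We use the standard representations of open sets and continuous functions from \cite{Weihrauch}. Given $U$, the inclusion $K\subseteq U$ is semi-decidable for compact rational polyhedra and closed rational balls $K$. Maxima and minima of a given continuous function on such $K$ are computable. We write $B(x,s)$ and $\cball(x,s)$ for open and closed Euclidean balls. \emph{Piecewise linear} (PL) functions are continuous and have finitely many affine pieces.

\section{Light and Stable Functions}\label{secClassical}
The following are pointwise forms of the notions of a light mapping \cite{Whyburn} and of a stable value \cite[Chapter~VI]{HW}.

\begin{definition}
Let $X\subseteq\IR^n$ be open, $f:X\to\IR^m$ continuous, and $x\in X$.
\begin{enumerate}
\item[a)] $f$ is \textsf{light at} $x$ if $x$ has arbitrarily small compact neighbourhoods $K$ with $f(x)\notin f[\partial K]$.
\item[b)] $f$ is \textsf{stable at} $x$ if, for every closed cube $D\subseteq X$ with $x$ in its interior, all continuous $g:D\to\IR^m$ sufficiently close to $f|_D$ in the uniform norm attain the value $f(x)$.
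\end{enumerate}
\end{definition}

Perturbing $f$ by constants shows that an everywhere stable function is open.

\begin{lemma}\label{lemClasses}
Let $f$ and $x$ be as above. Then $f$ is stable at $x$ if
\begin{enumerate}
\item[a)] $m=1$ and $f$ is open; or
\item[b)] $f$ is differentiable at $x$ and $f'(x)$ has rank $m$; or
\item[c)] $f$ is open and holomorphic, where $\IR^n=\IC^k$ and $\IR^m=\IC^l$.
\end{enumerate}
It is light at $x$ if
\begin{enumerate}
\item[d)] the fibre through $x$ is totally disconnected; or
\item[e)] $n=m$ and $f$ is open and real analytic.
\end{enumerate}
\end{lemma}
\begin{proof}
a) On $D$, the function $f$ takes values above and below $f(x)$. So does every nearby $g$, and $D$ is connected.

b) Let $R$ be a right inverse of $f'(x)$. For small $s>0$ and all $|v|\leq s$ we have $x+Rv\in D$ and $|f(x+Rv)-f(x)-v|\leq s/2$. If $|g-f|\leq s/2$ on $D$, then $v\mapsto v+f(x)-g(x+Rv)$ maps $\cball(0,s)$ to itself. By \person{Brouwer}'s Theorem it has a fixed point $v$, and there $g(x+Rv)=f(x)$.

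c) The fibres of an open holomorphic function have pure dimension $k-l$ \cite[Chapter~V]{Loj}. Hence $x$ is isolated in the intersection of its fibre with a suitable $l$-dimensional complex affine subspace. The restriction of $f$ to that subspace has positive local degree at $x$, and the degree persists under small perturbations.

d) The fibre is locally compact and totally disconnected. So $x$ lies in arbitrarily small compact sets $C$ which are open in the fibre. Let $K$ be the closed $\varepsilon$-neighbourhood of $C$, for small $\varepsilon$.

e) An open continuous function from a connected open subset of $\IR^n$ to $\IR^n$ has finite fibres if it is definable in an o-minimal structure; see \cite[Theorem~3.1]{DinhPham} and the references there. This applies to the restriction of $f$ to a ball with closure in $X$, which is globally subanalytic. Thus the fibres of $f$ are discrete, and d) applies.
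\qed\end{proof}

\section{A Uniform Effective Open Mapping Theorem}\label{secUniform}

\begin{theorem}\label{thUniform}
Let $X\subseteq\IR^n$ be r.e.\ open. There is an algorithm which, given a continuous open $f:X\to\IR^m$ and an open $U\subseteq X$, enumerates an open set $V$ with
$$\{f(x): x\in U,\ f\text{ is light or stable at }x\}\;\subseteq\;V\;\subseteq\;f[U]\enspace.$$
\end{theorem}

Together with Lemma~\ref{lemClasses} and Domain Invariance, this yields:

\begin{corollary}\label{corUniform}
One algorithm computes $(f,U)\mapsto f[U]$ for all continuous $f:X\to\IR^m$ satisfying at least one of the following conditions.
\begin{enumerate}
\item[a)] $f$ is open and $m=1$.
\item[b)] $f$ is differentiable with derivative of rank $m$ everywhere.
\item[c)] $f$ is open and holomorphic.
\item[d)] $f$ is open with totally disconnected fibres; for instance, $n=m$ and $f$ is locally injective.
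\item[e)] $f$ is open and real analytic, and $n=m$.
\end{enumerate}
In particular, every computable function of one of these kinds is effectively open.
\end{corollary}

The derivative in b) need be neither computable nor continuous. Item~d) needs no radius of injectivity, and c) extends Hertling's theorem to several variables.

The algorithm runs two searches in parallel, described in the next two subsections. Each looks through finite certificates and outputs only open subsets of $f[U]$; the set $V$ is the union of all outputs.

\subsection{Proof of Theorem~\ref{thUniform}: Light Points}
This part effectivizes a connectedness argument that is standard for light open mappings \cite{Whyburn}. Search for finite unions $K$ of closed cubes from a rational grid, rational points $z\in K$, and open rational balls $B$ such that
$$K\subseteq U,\qquad f(z)\in B,\qquad \overline B\cap f[\partial K]=\emptyset\enspace.$$
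These conditions are semi-decidable. Whenever they are verified, output $B$.

The set $B\cap f[K]=B\cap f[K\setminus\partial K]$ is non-empty. It is closed in $B$ since $K$ is compact, and open since $f$ is open. Therefore it equals $B$, and $B\subseteq f[U]$.

Now let $f$ be light at $x\in U$. Take a compact neighbourhood $K_0\subseteq U$ of $x$ with $f(x)\notin f[\partial K_0]$, and let $K$ consist of all cubes of a grid which meet $K_0$. Every point of $\partial K$ is within one cube diameter of $\partial K_0$. For a fine grid we thus have $K\subseteq U$ and $f(x)\notin f[\partial K]$. A small $B\ni f(x)$ and a rational $z$ close to $x$ complete a certificate.

\subsection{Proof of Theorem~\ref{thUniform}: Stable Points}
For $n=m$, stable values can be detected by the topological degree \cite{FRZ}. In general they correspond to an extension problem for maps into spheres. This classical link was made algorithmic by \person{Franek} and \person{Kr\v{c}\'al} \cite{FK}, whose reduction we adapt. They show that the resulting problem is undecidable on general complexes. On a cube, however, extendability is the same as being null-homotopic, and this is decidable.

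Call a map \emph{essential} if its domain is non-empty and it is not homotopic to a constant. Let $\Sigma\subseteq\IR^m$ be the boundary of the convex hull of the $2m$ signed unit vectors.

\begin{fact}\label{facHomotopy}
It is decidable whether a given simplicial map from a finite simplicial complex to $\Sigma$ is essential.
\end{fact}

For $m=1$, check whether the map is constant; for $m=2$, whether it vanishes on first integral homology. For $m\geq3$, adjoin an isolated base point to the domain and use the theorem of \person{Filakovsk\'y} and \person{Vok\v{r}\'{\i}nek} \cite[Theorem~A]{FV}: pointed homotopy of simplicial maps between finite simplicial sets is decidable if the target is simply connected.

Let $\|\cdot\|$ denote the maximum norm on $\IR^m$. Search for closed rational cubes $D\subseteq U$, rational PL functions $p:D\to\IR^m$, points $c\in\IQ^m$ and rationals $\alpha>0$ such that
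\begin{enumerate}
\item[i)] $\|f-c-p\|<\alpha$ on $D$;
\item[ii)] the restriction of $p$ to $A:=\{z\in D:\|p(z)\|\geq2\alpha\}$ is essential as a map to $\IR^m\setminus\{0\}$.
\end{enumerate}
Whenever both are verified, output the box $\{y:\|y-c\|<\alpha\}$.

\emph{The search is effective.} Condition~i) is semi-decidable. For ii), triangulate the rational polyhedron $A$ so finely that $p$ varies by less than $2\alpha$ on each simplex. Assign to each vertex $v$ a signed unit vector $\varphi(v)$ with $\langle p(v),\varphi(v)\rangle\geq2\alpha$. Then $\langle p(z),\varphi(v)\rangle>0$ for all $z$ in any simplex containing $v$. So no simplex receives two opposite vectors, and $\varphi$ extends to a simplicial map $A\to\Sigma$ with $\langle p,\varphi\rangle>0$. The straight-line homotopy from $p$ to $\varphi$ avoids $0$. Hence Fact~\ref{facHomotopy} decides ii).

\emph{The output lies in $f[U]$.} Suppose that $\|y-c\|<\alpha$ and $y\notin f[D]$. As $D$ is contractible, $f-y:D\to\IR^m\setminus\{0\}$ is null-homotopic. On $A$ we have $\|f-y-p\|<2\alpha\leq\|p\|$. So $p|_A$ is null-homotopic as well, contrary to ii).

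\emph{Stable points are covered.} Let $f$ be stable at $x\in U$ and put $y:=f(x)$. Choose a rational cube $D\subseteq U$ with $x$ in its interior, and a rational $\alpha>0$ such that every continuous $g$ with $\|g-f\|<6\alpha$ on $D$ attains $y$. Choose $c$ with $\|y-c\|<\alpha$, and $p$ satisfying i).

Suppose that ii) fails. By the homotopy extension property, $p|_A$ extends to a continuous $q:D\to\IR^m\setminus\{0\}$. Put $\tilde q:=p$ where $\|p\|\geq2\alpha$, and $\tilde q:=2\alpha q/\|q\|$ where $\|p\|\leq2\alpha$. The two definitions agree on the overlap, and $\|\tilde q-p\|\leq4\alpha$. Thus $g:=y+\tilde q$ is continuous, omits $y$, and satisfies $\|g-f\|<6\alpha$. This contradiction proves ii), so a box containing $y$ is output.
\qed

\section{Open but not Effectively Open Functions}\label{secCounter}
Identify $\IR^2$ with $\IC$. Fix a computable injective enumeration $(e_k)_{k\geq0}$ of the Halting problem $H\subseteq\IN$, and note that $e_k\to\infty$.

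\begin{theorem}\label{thCounter}
There are open functions as follows, computable together with all their partial derivatives.
\begin{enumerate}
\item[a)] A $C^\infty$ function $g:\IR^2\to\IR^2$ such that, for each rational $\delta\in(0,1]$, every oracle computing $U\mapsto g[U]$ on the open subsets of $(-\delta,\delta)^2$ decides $H$.
\item[b)] A real analytic function $g:\IR^3\to\IR^2$ such that every oracle computing $U\mapsto g[U]$ decides $H$.
\end{enumerate}
\end{theorem}

Both functions have derivative of rank $2$ outside of $g^{-1}(0)$. In particular, all other fibres of the first one are discrete. So Corollary~\ref{corUniform}b) and d) do not tolerate even one exceptional fibre.

\subsection{Proof of Theorem~\ref{thCounter}a)}
Let $\chi$ be a non-decreasing $C^\infty$ function, computable with all its derivatives, which equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. For $u\geq0$ put
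$$\Lambda(u):=\sum_{k\geq0}b_k\big(\chi(u-k+1)-\chi(u-k)\big),\qquad b_k:=1+\min(k,e_k)\enspace.$$
On $[k,k+1]$ this is a convex combination of $b_k$ and $b_{k+1}$, and $\Lambda(k)=b_k$. Hence $\Lambda\geq1$ and $\Lambda(u)\to\infty$. Moreover, $\Lambda$ and each of its derivatives grow at most linearly. Define
$$g(x,y):=\exp\big(-y^{-2}+ix\Lambda(y^{-2})\big)\quad(y\neq0),\qquad g(x,0):=0\enspace.$$
For $y\neq0$, each partial derivative of $g$, including $g$ itself, is computable and is bounded by $\exp(-y^{-2})$ times a polynomial in $|x|$ and $1/|y|$. It therefore tends to $0$ as $y\to0$, effectively and locally uniformly in $x$. So $g$ is $C^\infty$ on $\IR^2$, and it is computable with all its derivatives.

For $y\neq0$, the exponent has Jacobian determinant $-2y^{-3}\Lambda(y^{-2})\neq0$, so $g$ is a local diffeomorphism there. Consider a point $(x_0,0)$ and $\varepsilon>0$. All sufficiently small $y>0$ satisfy $\varepsilon\Lambda(y^{-2})>\pi$. For these, $g$ maps $(x_0-\varepsilon,x_0+\varepsilon)\times\{y\}$ onto the circle of radius $\exp(-y^{-2})$. Together with $0$, the circles fill a disc. Thus $g$ is open.

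Given $j\in\IN$, let
$$U_j:=\big(-\tfrac{\delta}{j+1},\tfrac{\delta}{j+1}\big)\times(-\delta,\delta)\enspace.$$
From a list presenting $g[U_j]\ni0$, we can find $N\geq1$ such that $-\exp(-k)\in g[U_j]$ for all $k\geq N$. A pre-image $(x,y)\in U_j$ of this value satisfies $y^{-2}=k$ and $|x|b_k\geq\pi$. Hence $b_k>j+1$ and $e_k>j$. Consequently $j\in H$ iff $j\in\{e_0,\ldots,e_{N-1}\}$.
\qed

\subsection{Proof of Theorem~\ref{thCounter}b)}
The entire function $S(z):=\sin(\pi z)/(\pi z)=\int_0^1\cos(\pi z\tau)\,d\tau$ is bounded in modulus by $\exp(\pi|\operatorname{Im}z|)$. Therefore
$$a(z):=\sin^2(\pi z)+\sum_{k\geq0}2^{-k}S(z-e_k)^2$$
is entire and computable on $\IC$, and so are its derivatives. On $\IR$ it is non-negative, and its real zeros are exactly the points of $\IZ\setminus H$. Define
$$g(x,y,t):=\exp(t+iy)\cdot\big(x+ia(y)\big)^2\enspace.$$

Where $w:=x+ia(y)$ is non-zero, a local logarithm of $g$ has the partial derivatives
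$$\partial_t\log g=1,\qquad \partial_x\log g=2/w,\qquad \partial_y\log g=i+2ia'(y)/w\enspace.$$
If $a(y)>0$, the second is non-real. If $a(y)=0$, then $a'(y)=0$ and the third equals $i$. In both cases $g'$ has rank $2$.

The remaining points are $(0,y_0,t_0)$ with $a(y_0)=0$. Being analytic, non-negative and non-constant, $a$ is strictly increasing on $[y_0,y_0+\varepsilon]$ for small $\varepsilon$. So $(x,y)\mapsto w$ maps $[-\varepsilon,\varepsilon]\times[y_0,y_0+\varepsilon]$ homeomorphically onto $[-\varepsilon,\varepsilon]\times[0,a(y_0+\varepsilon)]$. For small $s>0$, the half circle $w=s\exp(i\vartheta)$, $0\leq\vartheta\leq\pi$, thus corresponds to a path $(x(\vartheta),y(\vartheta))$ with $y(0)=y(\pi)=y_0$. Along it,
$$g\big(x(\vartheta),y(\vartheta),t_0\big)=s^2\exp(t_0)\exp\big(i(y(\vartheta)+2\vartheta)\big)$$
covers the whole circle of radius $s^2\exp(t_0)$. Again these circles and $0$ fill a disc, so $g$ is open.

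Finally, for $j\in\IN$,
$$0\in g\big[\IR\times(j-\tfrac12,j+\tfrac12)\times\IR\big]\quad\Longleftrightarrow\quad j\notin H\enspace.$$
An oracle computing images therefore enumerates the complement of $H$, and so decides $H$.
\qed

\section{Open Functions on the Plane Can Raise Dimension}\label{secPlane}
\person{Keldysh} \cite{Keldysh} constructed an open mapping of the three-dimensional cube onto the four-dimensional one. \person{Wilson} \cite{Wilson} and \person{Walsh} \cite{Walsh} obtained general results on open mappings of manifolds of dimension at least three. Theorem~\ref{thMain}a) requires a two-dimensional domain, as well as computability. We know of no earlier construction for this case.

\begin{theorem}\label{thPlane}
For every $m\geq1$ there is a computable and effectively open function $F:\IR^2\to\IR^m$.
\end{theorem}

We obtain $F$ as a limit of PL functions whose fibres run upwards. The size of each correction is allowed to grow with the height. A value just out of reach at some point can then be reached after climbing a little within the fibre.

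\subsection{Ascending Functions}
Let $P:=\IR\times[0,\infty)$ and $Q:=[0,1]^2$. The \emph{height} of $p=(s,t)$ is $t(p):=t$.

\begin{definition}
A PL function $u:P\to\IR^d$ is \textsf{ascending} if there are $L<1$ and $N\in\IN$ with the following property. For each $(s_0,t_0)\in P$ there is an $L$-Lipschitz PL function $\sigma:[t_0,\infty)\to\IR$ with at most $N$ pieces such that $\sigma(t_0)=s_0$ and $t\mapsto u(\sigma(t),t)$ is constant. We call $\sigma$ a \textsf{trail} of $u$ from $(s_0,t_0)$.
\end{definition}

Constants are ascending. If the pair $(u,h):P\to\IR^m\times\IR^m$ is ascending, then so is $u+h$. The first lemma inserts one new value.

\begin{lemma}\label{lemWedge}
Let $\delta,\theta>0$, and let $(u,h):P\to\IR^m\times\IR^m$ be ascending with $|h(s,t)|\leq\delta t$. Let $p_0=(s_0,t_0)\in P$ and $|v|\leq\delta t_0$. Then there is an ascending pair $(\hat u,\hat h)$ with $|\hat h(s,t)|\leq\delta t$ such that
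\begin{enumerate}
\item[a)] $|\hat u-u|\leq\theta$ on $P$;
\item[b)] $\hat h$ attains $v$ within distance $\theta$ of $p_0$;
\item[c)] for each $p\in P$, $\hat h$ attains $h(p)$ within distance $\theta$ of $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a trail $\sigma$ of $(u,h)$ from $p_0$, extended by the constant $s_0$ below $t_0$. We widen it to a thin region $W$. For small $\eta>0$ put
\begin{gather*}
w(t):=\eta\cdot\min\{\max(t-t_0,0),\eta\},\qquad d(s,t):=s-\sigma(t),\\
W:=\{(s,t):t\geq t_0,\ |d(s,t)|\leq w(t)\},\\
c(s,t):=\big(s-\max\{-w,\min(w,d)\},\;t\big),\qquad
\lambda:=\eta^{-2}\max(0,w-|d|)\enspace.
\end{gather*}
These functions are PL, $w$ is non-decreasing, and $0\leq\lambda\leq1$. The map $c$ preserves heights and moves points by at most $\eta^2$. It collapses $W$ onto the trail, and $\lambda$ vanishes outside of $W$. Define
$$\hat u:=u\circ c,\qquad \hat h:=h\circ c+\lambda\cdot\big(v-h(p_0)\big)\enspace.$$
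On $W$ this reads
\begin{equation}\label{eqWedge}
\hat u=u(p_0),\qquad \hat h=(1-\lambda)h(p_0)+\lambda v\enspace,
\end{equation}
so $|\hat h|\leq\delta t_0\leq\delta t$ there. Outside of $W$, we have $|\hat h|=|h\circ c|\leq\delta t$.

For a), note that $|\hat u-u|\leq\eta^2\Lip(u)$. For b), $\lambda=1$ at the point $(\sigma(t_0+\eta),t_0+\eta)$, which is within $2\eta$ of $p_0$. For c), let $p=(s,t)$ and $p':=(s\pm w(t),t)$, with the sign of $d(p)$, or either sign if $d(p)=0$. Then $c(p')=p$ and $\lambda(p')=0$. So a)--c) hold for small $\eta$.

It remains to find a trail of $(\hat u,\hat h)$ from each point $p=(s_1,t_1)$.

If $p\in W$, let $\kappa:=w(t_1)-|d(p)|\geq0$ and follow $\sigma(t)\pm(w(t)-\kappa)$, again with the sign of $d(p)$. Since $w(t)\geq\kappa$ for $t\geq t_1$, this path stays in $W$ and keeps $w-|d|$ equal to $\kappa$. By (\ref{eqWedge}), the pair $(\hat u,\hat h)$ is constant on it.

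If $p\notin W$, take a trail $\beta$ of $(u,h)$ from $c(p)$. Let $t_*$ be the first $t\geq\max(t_0,t_1)$ with $\beta(t)=\sigma(t)$, or $\infty$ if there is none. On $[\max(t_0,t_1),t_*)$ the difference $\beta-\sigma$ has constant sign; choose either sign if the interval is empty. With this sign, follow $\beta(t)\pm w(t)$ from $t_1$ to $t_*$. This path starts at $p$, satisfies $\lambda=0$, and is mapped by $c$ to the graph of $\beta$. Hence $(\hat u,\hat h)$ is constant on it. If $t_*<\infty$, the path has arrived in $W$, and we continue as in the first case.

All these paths are $(L+\eta)$-Lipschitz and have a bounded number of pieces. Finally, $L+\eta<1$ for small $\eta$.
\qed\end{proof}

\begin{lemma}\label{lemFill}
For every ascending $u:P\to\IR^m$ and all $\delta,\eta>0$ there is an ascending $\tilde u:P\to\IR^m$ such that
\begin{enumerate}
\item[a)] $|\tilde u(p)-u(p)|\leq\delta t(p)+\eta$ for all $p\in P$;
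\item[b)] if $p\in Q$ and $|y-u(p)|\leq\delta t(p)$, then some $p'\in P$ satisfies $|p'-p|\leq\eta$ and $|\tilde u(p')-y|\leq\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\theta:=\eta/(2+2\Lip(u))$. Choose points $(p_i,v_i)$, $i=1,\ldots,M$, which are $\theta$-dense in the compact set $\{(p,v):p\in Q,\ |v|\leq\delta t(p)\}$. Starting from $(u,0)$, apply Lemma~\ref{lemWedge} to each of them in turn, with tolerance $\theta/M$. The result is an ascending pair $(\hat u,\hat h)$ with $|\hat u-u|\leq\theta$ and $|\hat h|\leq\delta t$. Moreover, $\hat h(p_i')=v_i$ for certain $p_i'$ with $|p_i'-p_i|\leq\theta$.

Then $\tilde u:=\hat u+\hat h$ is ascending and satisfies a). For b), take $(p_i,v_i)$ within $\theta$ of $(p,y-u(p))$. It follows that $|p_i'-p|\leq2\theta\leq\eta$ and
$$|\tilde u(p_i')-y|\;\leq\;|\hat u(p_i')-u(p_i')|+|u(p_i')-u(p)|+|v_i-(y-u(p))|\;\leq\;\eta\enspace.$$
\qed\end{proof}

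\subsection{Proof of Theorem~\ref{thPlane}}
Put
$$\varepsilon_j:=2^{-j},\qquad\delta_0:=1,\qquad\delta_{j+1}:=\delta_j\varepsilon_j/4,\qquad\eta_j:=\delta_{j+1}\varepsilon_{j+1}\enspace.$$
Let $u_0:=0$, and obtain $u_{j+1}$ from $u_j$ by Lemma~\ref{lemFill} with parameters $\delta_j,\eta_j$. By Item~a) of that lemma, the $u_j$ converge uniformly on $Q$ to a continuous $F$, and
\begin{equation}\label{eqTail}
|F(p)-u_j(p)|\;\leq\;\delta_jt(p)+2\sum_{i>j}\delta_i\;\leq\;\delta_j\big(t(p)+\tfrac23\varepsilon_j\big)\qquad(p\in Q)\enspace.
\end{equation}

\emph{Openness.} We claim that
\begin{equation}\label{eqOpen}
\cball(p,6\varepsilon_j)\subseteq Q\quad\Longrightarrow\quad
B\big(F(p),\delta_j\varepsilon_j/3\big)\subseteq F\big[\cball(p,6\varepsilon_j)\big]\enspace.
\end{equation}
Let $y\in B(F(p),\delta_j\varepsilon_j/3)$. We construct points $p_j:=p,\ p_{j+1},\ldots$ with
$$|y-u_i(p_i)|\leq\delta_i\big(t(p_i)+\varepsilon_i\big),\qquad|p_{i+1}-p_i|\leq3\varepsilon_i\enspace.$$
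For $i=j$, the first inequality follows from (\ref{eqTail}). Given $p_i$, follow a trail of $u_i$ to the point $q_i$ of height $t(p_i)+\varepsilon_i$. Then $|q_i-p_i|\leq2\varepsilon_i$, so $q_i\in\cball(p,6\varepsilon_j)\subseteq Q$. Also $|y-u_i(q_i)|\leq\delta_it(q_i)$. Lemma~\ref{lemFill}b) now supplies $p_{i+1}$ within $\eta_i\leq\varepsilon_i$ of $q_i$ such that $|y-u_{i+1}(p_{i+1})|\leq\eta_i=\delta_{i+1}\varepsilon_{i+1}$. This completes the induction.

The $p_i$ converge to a point of $\cball(p,6\varepsilon_j)$. By uniform convergence, $F$ takes the value $y$ there. This proves (\ref{eqOpen}).

\emph{Computability.} Suppose that $u_j$ is described by real algebraic coefficients. Fix a bound $N$ on the number of pieces of $u_{j+1}$, on the number of linear inequalities defining each piece, and on the number of pieces of its trails. The requirements of Lemma~\ref{lemFill} then form a first-order condition over the ordered field $\IR$, with algebraic parameters, on the finitely many coefficients of $u_{j+1}$. For some $N$ this condition is satisfiable. By \person{Tarski}'s Quantifier Elimination \cite{BPR}, it then has a real algebraic solution, and it can be decided for each algebraic candidate.

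An exhaustive search therefore finds a suitable $u_{j+1}$. Its description yields its values at rational points and a Lipschitz constant. With these choices the sequence $(u_j)$ is computable, and by (\ref{eqTail}) so is $F$.

\emph{Effective openness.} Given an open $U\subseteq(0,1)^2$, enumerate the union of the balls $B(F(z),\delta_j\varepsilon_j/3)$ over all $j$ and all rational $z$ with $\cball(z,6\varepsilon_j)\subseteq U$. By (\ref{eqOpen}), it lies in $F[U]$. It contains $F(p)$ for each $p\in U$: choose $j$ with $\cball(p,7\varepsilon_j)\subseteq U$, and then $z$ close to $p$.

Composing with a homeomorphism $\IR^2\to(0,1)^2$ which is computable in both directions finishes the proof.
\qed

\subsection{Proof of Theorem~\ref{thMain}}
\emph{Cases without counterexample.} For $m=1$, and for $n=m$ with $r=\omega$, apply Corollary~\ref{corUniform}. In the other cases there is no open $C^r$ function on a non-empty $X$ at all. Indeed, if $n<m$ and $r\geq1$, the image has measure zero. If $n=1<m$, the first component of a continuous open $f$ has no local extrema, so it is injective on each open interval $I\subseteq X$. Then $f[I]$ meets each hyperplane $\{y_1=\text{const}\}$ at most once and cannot be open.

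\emph{Counterexamples.} Let $g:\IR^k\to\IR^2$ be the function of Theorem~\ref{thCounter}a), with $k=2$, or in case $r=\omega$ that of Theorem~\ref{thCounter}b), with $k=3$. Put
$$f:=(g\times\mathrm{id}_{\IR^{m-2}})\circ G\enspace,$$
where $G:\IR^n\to\IR^{k+m-2}$ is chosen as follows. If $n\geq k+m-2$, it is a coordinate projection. Otherwise $r=0$ and $2\leq n<m$, and we take $G(x):=F(x_1,x_2)-F(0,0)$ with $F$ from Theorem~\ref{thPlane}. In every case $f$ is computable, open, and as smooth as claimed.

The range of $G$ contains a cube $(-\delta,\delta)^{k+m-2}$ with rational $\delta\in(0,1]$. Let $C:=(-\delta,\delta)^{m-2}$. Whenever $U\times C$ lies in the range of $G$,
$$g[U]\times C\;=\;f\big[G^{-1}[U\times C]\big]\enspace.$$
This applies to all open $U\subseteq(-\delta,\delta)^2$ if $k=2$, and to all open $U$ if $k=3$. Pre-images and projections of open sets are computable. By Theorem~\ref{thCounter}, every oracle computing images under $f$ therefore decides $H$.

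\emph{The oracle $H$ suffices.} Let $f$ be any computable open function. For closed rational balls $K\subseteq X$ and $K'\subseteq\IR^m$, the inclusion $K'\subseteq f[K]$ fails iff some rational point of $K'$ has positive distance from $f[K]$. This is semi-decidable, so $H$ decides the inclusion. Output the interior of $K'$ whenever $K'\subseteq f[K]$ for some $K\subseteq U$. As $f$ is open, these balls exhaust $f[U]$.
\qed

\section{Semi-Algebraic Functions with Arbitrary Coefficients}\label{secTame}
Ziegler \cite[Section~5]{Ziegler} also proved effective openness for computable open functions which are semi-algebraic over the field of computable reals. On r.e.\ open domains, the condition on the coefficients can be dropped. The reason is a \L{}ojasiewicz-type bound on the modulus of openness; compare \cite{LeePham}.

We use that the globally subanalytic sets include the semi-algebraic ones and are closed under first-order definitions, and that a globally subanalytic function $[1,\infty)\to\IR$ is eventually bounded by a polynomial \cite{DM}.

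\begin{theorem}\label{thTame}
Let $X\subseteq\IR^n$ be r.e.\ open. Every computable, open and globally subanalytic $f:X\to\IR^m$ is effectively open.
\end{theorem}
\begin{proof}
For $\tau\geq1$, the set $K_\tau:=\{x:|x|\leq\tau,\ B(x,2/\tau)\subseteq X\}$ is compact. Let
$$\mu(\tau):=\sup\big\{s\in[0,1]: B(f(x),s)\subseteq f[B(x,1/\tau)]\text{ for all }x\in K_\tau\big\}\enspace.$$
For $x\in K_\tau$, openness gives $s>0$ with $B(f(x),2s)\subseteq f[B(x,1/(2\tau))]$. Then $B(f(x'),s)\subseteq f[B(x',1/\tau)]$ for all $x'$ near $x$. By compactness, $\mu(\tau)>0$. Since $1/\mu$ is globally subanalytic, there is an integer $N\geq1$ with $\mu(\tau)>\tau^{-N}$ for all $\tau\geq N$.

Given $U$, enumerate the union of the balls $B(f(z),k^{-N})$ over all integers $k\geq N$ and rational $z$ with $|z|<k$ and $\cball(z,2/k)\subseteq U$. It lies in $f[U]$. For $x\in U$, it contains $f(x)$: choose $k\geq N$ with $|x|<k$ and $\cball(x,3/k)\subseteq U$, and then $z$ close to $x$.
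\qed\end{proof}

In particular, a computable open real analytic function is effectively open on each rational ball with closure in its domain. The failure in Theorem~\ref{thCounter}b) is thus necessarily global, whereas that in Theorem~\ref{thCounter}a) occurs in every neighbourhood of a point.

\section{Effective Openness without Computability}\label{secConverse}
The second question of \cite[Section~6]{Ziegler} is whether a continuous and effectively open function can be uncomputable. It is shown there that this cannot happen for $n=m=1$.

\begin{theorem}
A continuous, effectively open and uncomputable function $\IR^n\to\IR^m$ exists iff $n\geq2$.
\end{theorem}
\begin{proof}
For $n=1<m$ we have seen that no continuous open function exists. For $n>2$ we can compose with a projection. So let $n=2$.

Let $\ell:[0,\infty)\to\IR$ equal $\sqrt k$ on $[4k,4k+1]$, equal $e_k$ on $[4k+2,4k+3]$, and interpolate linearly in between. It is computable and tends to infinity. Hence
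$$q(x,y):=\exp\big(x-\ell(1/|y|)+2\pi i/|y|\big)\quad(y\neq0),\qquad q(x,0):=0$$
is continuous. Off the axis $y=0$ it is computable and locally injective, so it is effectively open there by Corollary~\ref{corUniform}d).

Consider a rational box $(x_0-\varepsilon,x_0+\varepsilon)\times(-\varepsilon,\varepsilon)$ with $\varepsilon\leq1$, and let $k_0:=\lceil\varepsilon^{-2}\rceil$. For each $k\geq k_0$, its image contains the annulus $\big|\log|z|-x_0+\sqrt k\big|<\varepsilon$. Consecutive annuli overlap, so the image contains the disc $B(0,\exp(x_0-\sqrt{k_0}))$. Enumerating these discs as well, for all such boxes with closure in $U$, shows that $q$ is effectively open on $\IR^2$.

With $F$ from Theorem~\ref{thPlane}, the function $f:=F\circ q$ is therefore continuous and effectively open. Suppose that it is computable, and let $j\in\IN$. As $F$ is open, a search finds a rational $z\neq0$ and a rational $\delta>0$ with $\big|\log|z|+j\big|<1$ and $|F(z)-F(0)|>\delta$. Effective uniform continuity of $f$ on $[-1,1]^2$ yields $N\geq1$ such that $|f(x,y)-F(0)|<\delta$ whenever $|x|\leq1$ and $|y|\leq1/N$.

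If $j=e_k$, then $z=q(x,y)$ for some $|x|<1$ and $1/y\in[4k+2,4k+3]$, which forces $k<N$. So $H$ would be decidable.
\qed\end{proof}

\section{Conclusion}
Theorem~\ref{thMain} says exactly in which dimensions, and under which smoothness, computability turns openness into effective openness. In the other cases some further hypothesis is needed, and Theorem~\ref{thUniform} shows that a purely topological one suffices.

That theorem also applies when only a dense set of points is light or stable. For instance, present a bounded regular set $R$ by an open set whose closure is $R$. The final theorem of \cite{Ziegler} then holds without its assumption of a computable derivative:

\begin{corollary}
If $f:\IR^n\to\IR^m$ is computable, open and $C^1$, then $R\mapsto f[R]$ is computable on bounded regular sets.
\end{corollary}
\begin{proof}
Every non-empty open set contains a ball on which $f'$ has constant rank. By the Constant Rank Theorem and openness, this rank is $m$. So $f$ is stable on a dense set by Lemma~\ref{lemClasses}b). Given $U$ with $\overline U=R$, Theorem~\ref{thUniform} thus yields a dense open subset $V$ of $f[U]$. Since $R$ is compact, $\overline V=f[R]$.
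\qed\end{proof}

\begin{thebibliography}{99}
\bibitem{BPR} S.~Basu, R.~Pollack, M.-F.~Roy: \emph{Algorithms in Real Algebraic Geometry}, Springer (2003).
\bibitem{DinhPham} S.\,T.~Dinh, T.\,S.~Pham: On definable open continuous mappings, arXiv:2106.01593.
\bibitem{DM} L.~van den Dries, C.~Miller: Geometric categories and o-minimal structures, \emph{Duke Math. J.} \textbf{84} (1996).
\bibitem{FV} M.~Filakovsk\'y, L.~Vok\v{r}\'{\i}nek: Are two given maps homotopic? An algorithmic viewpoint, arXiv:1312.2337.
\bibitem{FK} P.~Franek, M.~Kr\v{c}\'al: Robust satisfiability of systems of equations, \emph{J. ACM} \textbf{62} (2015); arXiv:1402.0858.
\bibitem{FRZ} P.~Franek, S.~Ratschan, P.~Zgliczynski: Quasi-decidability of a fragment of the first-order theory of real numbers, arXiv:1309.6280.
\bibitem{Hertling} P.~Hertling: An effective Riemann Mapping Theorem, \emph{Theoret. Comput. Sci.} \textbf{219} (1999).
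\bibitem{HW} W.~Hurewicz, H.~Wallman: \emph{Dimension Theory}, Princeton University Press (1941).
\bibitem{Keldysh} L.\,V.~Keldysh: An open mapping of the three-dimensional cube onto the four-dimensional cube (Russian), \emph{Mat. Prosveshchenie}, Ser.~2, \textbf{3} (1958), 259--264.
\bibitem{LeePham} J.\,H.~Lee, T.\,S.~Pham: Openness, H\"older metric regularity, and H\"older continuity properties of semialgebraic set-valued maps, \emph{SIAM J. Optim.} \textbf{32} (2022).
\bibitem{Loj} S.~\L{}ojasiewicz: \emph{Introduction to Complex Analytic Geometry}, Birkh\"auser (1991).
\bibitem{Walsh} J.\,J.~Walsh: Monotone and open mappings on manifolds~I, \emph{Trans. Amer. Math. Soc.} \textbf{209} (1975), 419--432.
\bibitem{Weihrauch} K.~Weihrauch: \emph{Computable Analysis}, Springer (2000).
\bibitem{Whyburn} G.\,T.~Whyburn: \emph{Analytic Topology}, American Mathematical Society (1942).
\bibitem{Wilson} D.\,C.~Wilson: Open mappings on manifolds and a counterexample to the Whyburn conjecture, \emph{Duke Math. J.} \textbf{40} (1973).
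\bibitem{Ziegler} M.~Ziegler: Effectively open real functions, \emph{J. Complexity} \textbf{22} (2006). Section numbers refer to arXiv:cs/0501024.
\end{thebibliography}
\end{document}
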